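# Optimal Domain Compression and Distributed Goodness-of-Fit at Every Confidence Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Han, Sun and Tyagi determined the sample complexity of distributed identity testing with limited shared randomness, at constant error probability. We determine it up to absolute constants for arbitrarily small, possibly unequal, type I and type II errors. The result covers every amount of shared randomness, and communication and local privacy constraints may be imposed simultaneously. We also determine the tradeoff between output size, distortion, seed length and failure probability in domain compression, which they left open.

## 1. Introduction

### 1.1 The problem

A *channel* is a column-stochastic matrix. Each of $n$ users holds an independent sample $X_i$ from an unknown distribution $p$ on $[k]$. The users and a server share a seed $U$, uniform on $[M]$; thus $s$ shared bits correspond to $M=2^s$.

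User $i$ sends one message, drawn from $W_{U,i}(\cdot\mid X_i)$. Each channel has at most $2^\ell$ outputs and is $\rho$-locally private, meaning $W(y\mid x)\le e^\rho W(y\mid x')$ for all $x,x',y$. We allow $\ell=\infty$ (countably many outputs) and $\rho=\infty$. All parties have private coins. The users' coins are absorbed into their channels.

The server knows a distribution $q$. If $p=q$, it must reject with probability at most $\alpha$. If $d_{\rm TV}(p,q)\ge\varepsilon$, it must accept with probability at most $\beta$. Let $n^*$ be the least $n$ for which this is possible for every $q$. Put
$$L=\min\{k,\,2^\ell,\,\lceil e^\rho\rceil\},\qquad \tau=\min\{1,\rho^2\}.$$
All implicit constants below are absolute.

### 1.2 Previous results

The main theorems of Acharya, Canonne, Han, Sun and Tyagi [1] treat $\alpha=\beta=1/12$, under either a communication constraint or a privacy constraint with $\rho\le1$. They give
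$$n^*=\Theta\Big(\frac{k}{\tau L\varepsilon^2}\sqrt{L+k/M}\Big).\tag{1}$$
The endpoints $M=1$ and $M=\infty$ are due to [2, 3, 4]. Canonne and Lyu [5] extended the endpoints to $\rho>1$. Canonne and Nimitt [6] recently studied a Gaussian analogue, also at constant error.

For $\alpha=\beta=\delta$, write $\lambda=\ln(1/\delta)$. Without constraints, the complexity is $\Theta((\sqrt{k\lambda}+\lambda)/\varepsilon^2)$ [7]. With constraints, the best upper bounds I know in the literature are as follows, in units of $k/(\tau L\varepsilon^2)$.

| Method | Bound |
|---|---|
| Deterministic amplification [1] | $\tilde O(1/\delta)\sqrt{L+k/M}$ |
| Repetition with unlimited public coins | $\lambda\sqrt L$ |
| Private coins, privacy constraint [1, 5] | $\lambda\sqrt k$ |
| Private coins, communication constraint [3] | $\sqrt{k\lambda}+\lambda$ |

To my knowledge, the optimal dependence on $\delta$ was unknown even with unlimited public coins.

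### 1.3 New results

**Theorem 1.** Let $k\ge2$, $\ell\ge1$, $\rho>0$, $M\ge1$ and $\varepsilon,\alpha,\beta\in(0,1/12]$. Then
$$
n^*=\Theta\left(\frac{k}{\tau L\varepsilon^2}\left[\ln\frac1{\alpha\beta}+\sqrt{L\ln\frac1{\alpha\beta}}+\sqrt{\frac{k}{1+\beta M}\,\ln\Big(\frac1\alpha+\frac1{\beta M}\Big)}\,\right]\right).
$$
The lower bound holds for uniform $q$. The upper bound holds for all $\varepsilon\le1$, and the users need not know $q$.

Constant errors recover (1). For $\alpha=\beta=\delta$ the theorem reads
$$n^*=\Theta\left(\frac{k}{\tau L\varepsilon^2}\left[\lambda+\sqrt{\Big(L+\frac{k}{1+\delta2^s}\Big)\lambda}\,\right]\right).$$
This has three consequences.

- The first $\log_2(1/\delta)$ shared bits give at most a constant-factor gain. The public-coin rate is reached once $2^s\ge k/(\delta(L+\lambda))$.
- The improvement can be polynomial even with unlimited public coins. For $\rho=\infty$ and $2^\ell=\lambda=\sqrt k$, the table gives $O(k^{5/4}/\varepsilon^2)$. The answer is $\Theta(k/\varepsilon^2)$.
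- It can also be polynomial with a short seed. For $\rho=\infty$, $\ell=1$, $M=k$ and $\delta=k^{-1/2}$, the table gives $\tilde O(k^{3/2}/\varepsilon^2)$. The answer is $\Theta(k^{5/4}\sqrt{\ln k}/\varepsilon^2)$.

The upper bound rests on a new compression theorem. Given channels $K_1,\dots,K_M:[k]\to[d]$, call the seed $u$ *bad for* $x\in\mathbb R^k$ if
$$\|K_ux\|_1<\eta\sqrt{d/k}\,\|x\|_1 .$$
Let $\delta_{\rm ch}(k,d,M,\eta)$ be the minimum, over such families, of the largest fraction of bad seeds for a vector $x=p-q$. Define $\delta_{\rm det}$ in the same way using only deterministic maps, as in [1].

It was shown in [1] that $\delta_{\rm det}$ is at most a fixed constant below $1$ for a constant $\eta$ and $M=O(k/d)$, and that the scale $\sqrt{d/k}$ cannot be improved. That paper asks for the optimal tradeoff over the whole range of parameters.

**Theorem 2.** There are constants $c,\eta_0>0$ and $C\ge1$ such that the following hold for all $2\le d\le k$, $M\ge1$ and $0<\eta\le\eta_0$.

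**(a)** $\displaystyle \delta_{\rm ch}\le \frac{Ck}{dM}+\eta^{cd}$.

**(b)** $\displaystyle \delta_{\rm det}\le \frac{Ck}{dM}+\frac Cd$.

**(c)** If $d\le k/2$, both quantities are at least $\min\{1,k/(2dM)\}$. Moreover, $\delta_{\rm ch}\ge\eta^{2d}$ and $\delta_{\rm det}\ge1/(2d)$.

Thus (a) and (b) are optimal up to the values of $c$ and $C$. Private coins lower the failure floor from order $1/d$ to exponentially small in $d$. As in [1], the constructions are probabilistic rather than explicit.

Sections 3–5 prove Theorem 2(a) and Theorem 1. Section 6 proves the rest of Theorem 2.

## 2. Published tools

Besides standard probability inequalities, we use four results.

**F1** [7]. For $a\ge1$, unconstrained identity testing on $D$ symbols, at distance $\varepsilon$ and with both errors at most $e^{-a}$, can be done with $O((\sqrt{Da}+a)/\varepsilon^2)$ samples.

**F2** [9]. Suppose a bipartite graph has left degree $r$, and every left set $I$ with $|I|\le m$ has at least $\frac34r|I|$ neighbours. Then its adjacency matrix $G$ satisfies $\|Gx\|_1\ge\frac r2\|x\|_1$ for all $m$-sparse $x$. For $1\le m\le k/2$, such graphs exist with $k$ left vertices and $O(m\ln(ek/m))$ right vertices.

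**F3** (cube slicing [10]). If the $g_i$ are independent and uniform on $[-1,1]$, then $\sum_i g_iy_i$ has density at most $1/\|y\|_2$.

**F4** (local lemma, in the form of [11]). Let $\mathcal A$ be a finite family of events determined by independent variables. Write $A\sim B$ if two events share a variable. Suppose numbers $x_A\in(0,1)$ satisfy
$$\Pr(A)\le x_A\prod_{B\in\mathcal A\setminus\{A\},\,B\sim A}(1-x_B)\qquad(A\in\mathcal A).$$
Then with positive probability no event of $\mathcal A$ occurs. Conditioned on this, any event $E$ determined by the variables has probability at most $\Pr(E)\prod_{A\in\mathcal A,\,A\sim E}(1-x_A)^{-1}$.

## 3. Compression by channels

We first obtain exponentially small failure probability for one vector. A rounding argument then gives a small family that works for all vectors.

The *mass* of a set of coordinates of $x$ is the sum of their absolute values. For $t>0$, give coordinate $i$ the *weight* $\min\{1,x_i^2/t^2\}$, and let $w_t(x)$ be the total weight.

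**Lemma 3.** If the coordinates of $x\in\mathbb R^k$ with $|x_i|\le a$ have mass at least $1/8$, then
$$w_t(x)\ge\min\Big\{\frac1{256kt^2},\frac1{16a}\Big\}.$$

*Proof.* If the coordinates with $|x_i|\le t$ have mass at least $1/16$, apply Cauchy–Schwarz. Otherwise those with $t<|x_i|\le a$ have mass at least $1/16$. There are then at least $1/(16a)$ of them, each of weight $1$. ∎

**Lemma 4.** Let $Y=\sum_i g_iy_ie_{J_i}\in\mathbb R^b$, where the $g_i$ are uniform on $[-1,1]$, the $J_i$ are uniform on $[b]$, and all are independent. If $w=w_t(y)\ge4b$, then for every $\xi>0$,
$$\Pr(\|Y\|_1\le\xi bt)\le2^be^{-w/16}+(11\xi)^{b/2}.$$

*Proof.* Assume $11\xi\le1$, and put $j=\lceil b/2\rceil$. Call a bucket in $[b]$ *poor* if the coordinates sent to it have $\ell_2$ norm less than $t$. A poor bucket has weight less than $1$.

A fixed set of $j$ buckets has expected weight at least $w/2$. If all its buckets are poor, its weight is less than $b\le w/4$. By Chernoff's inequality and a union bound, the probability that at least $j$ buckets are poor is at most $2^be^{-w/16}$.

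Otherwise at least $j$ buckets are not poor. Given the $J_i$, the corresponding entries of $Y$ are independent, with densities at most $1/t$ by F3. The $\ell_1$ ball of radius $\xi bt$ in $\mathbb R^j$ therefore has probability at most $(2\xi b)^j/j!\le(4e\xi)^j\le(11\xi)^{b/2}$. ∎

The next construction combines hashing, hashing after replicating coordinates (a device used in [12]), and a fixed expander.

**Proposition 5.** For $2\le d\le k$ and $\zeta>0$ below an absolute constant, there is a random channel $K:[k]\to[d]$ such that, for every $x\in\mathbb R^k$,
$$\Pr\big(\|Kx\|_1<\zeta\sqrt{d/k}\,\|x\|_1\big)\le\zeta^{d/60}.$$

*Proof.* Let $F$ be a real matrix with $j\le d/2$ rows whose columns have $\ell_1$ norm at most $1$. Define a channel into $[j]\times\{\pm\}$ by
$$K((a,\pm)\mid i)=\max\{\pm F_{ai},0\}+\frac{1-\|Fe_i\|_1}{2j}.$$
Then $(Kx)_{(a,+)}-(Kx)_{(a,-)}=(Fx)_a$, so $\|Kx\|_1\ge\|Fx\|_1$. It suffices to construct $F$.

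For a large constant $r_0$, set
$$b=\max\{1,\lfloor d/6\rfloor\}\ge d/12,\qquad r=\lceil r_0\sqrt{k/b}\,\rceil,\qquad v=\lceil\zeta^{-1/2}\rceil .$$
For an integer $m\ge1$, let $B_m$ be the random $b\times k$ matrix that splits each coordinate into $m$ equal pieces and applies the map of Lemma 4 to the pieces. Its columns have $\ell_1$ norm at most $1$.

We have $(b/r)\ln(ekr/b)\le b\ln(er^3)/r$. So for $r_0$ large, F2 gives a fixed $b\times k$ matrix $A$, with columns of $\ell_1$ norm at most $1$, such that $\|Ax\|_1\ge\frac12\|x\|_1$ for all $\lfloor b/r\rfloor$-sparse $x$. If $b<r$, take $A=0$.

Let $F$ be one third of the vertical stack of $B_v$, $B_{vr}$ and $A$. If $b=1$, use only $F=B_v/3$.

Let $\|x\|_1=1$. Call a coordinate *light* if $|x_i|\le1/b$, *heavy* if $|x_i|>r/b$, and *medium* otherwise. When $b=1$, every coordinate is light. Put $t=1/(brv)$. At least one of three cases occurs.

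1. *The heavy mass is at least $3/4$.* There are fewer than $b/r$ heavy coordinates, so $\|Ax\|_1\ge\frac12\cdot\frac34-\frac14=\frac18$. Hence $\|Fx\|_1\ge1/24\ge\zeta$ always.
2. *The medium mass is at least $1/8$.* There are at least $b/(8r)$ medium coordinates. The matrix $B_{vr}$ splits each into $vr$ pieces of absolute value above $t$. The pieces have total weight at least $vb/8$.
3. *The light mass is at least $1/8$.* The pieces used by $B_v$ have total weight $v\,w_{1/(br)}(x)\ge vb/256$, by Lemma 3 and $r^2\ge k/b$.

In cases 2 and 3, failure implies that the relevant block $B$ satisfies
$$\|Bx\|_1\le3\zeta\sqrt{12b/k}=\xi bt,\qquad\text{where }\ \xi=3\zeta rv\sqrt{12b/k}=O(\sqrt\zeta).$$
For small $\zeta$ we have $v\ge1024$, so Lemma 4 applies. It bounds the failure probability by
$$(2e^{-v/4096})^b+(11\xi)^{b/2}\le\zeta^{b/5}\le\zeta^{d/60}.\qquad∎$$

An ordinary $\ell_1$ net of radius $\eta\sqrt{d/k}$ would cost a factor $\ln(k/d)$ in the number of seeds. Random rounding, a technique used for nets in [13], avoids this loss.

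For $\eta\le1/17$, let
$$\mathcal N_\eta=\{y\in(\eta/k)\mathbb Z^k:\ \tfrac12\le\|y\|_1\le2\}.$$
The cubes of side $\eta/k$ centred at these points have disjoint interiors and lie in the $\ell_1$ ball of radius $3$. Hence $|\mathcal N_\eta|\le(6e/\eta)^k\le\eta^{-2k}$. Call a seed $u$ *weak for* $y$ if $\|K_uy\|_1<2\eta\sqrt{d/k}$.

**Lemma 6.** Fix any channels $K_1,\dots,K_M:[k]\to[d]$ and any $x$ with $\|x\|_1=1$. Some $y\in\mathcal N_\eta$ with $\|y-x\|_\infty\le\eta/k$ has at least half as many weak seeds as $x$ has bad seeds.

*Proof.* Round the coordinates of $x$ independently and without bias to adjacent multiples of $\eta/k$. The result $y$ lies in $\mathcal N_\eta$, and each coordinate has variance at most $\eta^2/(4k^2)$. Every channel satisfies $\|K\|_F^2\le k$, so
$$\mathbb E\|K_u(y-x)\|_1\le\sqrt d\,\big(\mathbb E\|K_u(y-x)\|_2^2\big)^{1/2}\le\tfrac12\eta\sqrt{d/k}.$$
By Markov's inequality, each seed that is bad for $x$ is weak for $y$ with probability at least $1/2$. Sum over these seeds. ∎

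**Proof of Theorem 2(a).** As in Newman's sampling argument [14], draw $K_1,\dots,K_M$ independently, using Proposition 5 with $\zeta=4\eta$. A given seed is weak for a given $y\in\mathcal N_\eta$ with probability at most $(4\eta)^{d/60}\le\varphi:=\eta^{d/120}$.

Put $j=\lceil720k/d+eM\sqrt\varphi\,\rceil$. The probability that $y$ has at least $j$ weak seeds is at most
$$(eM\varphi/j)^j\le\varphi^{j/2}\le\eta^{3k}.$$
With probability at least $1-\eta^k$, this happens for no $y\in\mathcal N_\eta$. By Lemma 6, every $x$ then has fewer than
$$2j\le1442k/d+2eM\eta^{d/240}\le1442k/d+M\eta^{d/480}$$
bad seeds, provided $\eta_0$ is small enough. ∎

## 4. The upper bound in Theorem 1

Fix a constant $\eta_*\le\eta_0$ with $\eta_*^c\le1/e$. At $\eta=\eta_*$, Theorem 2(a) gives a bad fraction of at most
$$\frac{Ck}{dM}+e^{-d}.\tag{2}$$

### 4.1 A private-coin tester

The following lemma adapts the simulate-and-infer idea of [3] to both constraints at once.

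**Lemma 7.** Let $d\ge L$, $a\ge1$ and $0<\varepsilon'\le1$. Identity on $[d]$ can be tested at distance $\varepsilon'$, with both errors at most $e^{-a}$, using
$$O\Big(\frac{d}{\tau L\varepsilon'^2}(\sqrt{da}+a)\Big)$$
users, $\rho$-private channels with $L$ outputs, and no shared randomness.

*Proof.* Apply (2) to obtain $R=\lceil4Cd/L\rceil$ channels $K_g:[d]\to[L]$. For any pair of distributions, the bad fraction is at most $1/4+e^{-2}<1/2$.

Let $V$ be randomized response on $[L]$: it keeps its input with probability $\kappa=\sqrt\tau/4$ and otherwise outputs a uniform symbol. Its likelihood ratios are at most $1+\kappa L/(1-\kappa)$. If $\rho\le1$, then $L\le3$ and this is at most $1+\rho$. If $\rho>1$, it is at most $1+(e^\rho+1)/3\le e^\rho$. So each $VK_g$ satisfies both constraints.

Let $\Phi:[d]\to[R]\times[L]$ choose $g$ uniformly and output $g$ together with the output of $VK_g$. It has $O(d)$ outputs, and
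$$d_{\rm TV}(\Phi p,\Phi q)=\frac\kappa R\sum_g d_{\rm TV}(K_gp,K_gq)\ge\frac{\kappa\eta_*}2\sqrt{L/d}\;d_{\rm TV}(p,q).$$
By F1, testing $\Phi p$ against $\Phi q$ with errors at most $e^{-a}/2$ takes
$$n_0=\Theta\Big(\frac{d}{\tau L\varepsilon'^2}(\sqrt{da}+a)\Big)$$
samples. Since $R=O(d/L)$, enlarging the constant ensures $n_0\ge3R(a+\ln 2R)$.

Assign $\lceil2n_0/R\rceil$ users to each channel $VK_g$ in advance. The server privately draws $n_0$ independent uniform indices $g$. For each one, it reads a fresh message from group $g$.

With unlimited groups, this would produce exactly $n_0$ independent samples from $\Phi p$. By Chernoff's inequality, some group runs out with probability at most $Re^{-n_0/(3R)}\le e^{-a}/2$. ∎

### 4.2 Testing at several scales

From now on, write
$$\Lambda=\ln\frac1{\alpha\beta},\qquad \Delta=\frac k{1+\beta M},\qquad h=\ln\Big(\frac1\alpha+\frac1{\beta M}\Big).$$
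Then $\ln12\le h\le\Lambda$, and the bracket in Theorem 1 is $\Lambda+\sqrt{L\Lambda}+\sqrt{\Delta h}$.

Compression to a large domain rarely fails, but testing there with high confidence is expensive. We therefore test on shrinking domains with increasing confidence.

**Protocol.** Let $J\ge0$ be the least integer with $2^Jh\ge\Lambda$. For $0\le j\le J$, put
$$a_j=2^{j+2}h,\qquad d_j=\min\big\{k,\ \lceil L+2\Lambda+8C4^{-j}\Delta\rceil\big\}.$$
Each level $j$ has its own users, and all levels use the same seed $U$.

At level $j$, the users compress their samples to $[d_j]$ using the family in (2), or the identity map if $d_j=k$. They then run Lemma 7 against the compressed reference distribution, with $a=a_j$ and $\varepsilon'=\eta_*\varepsilon\sqrt{d_j/k}$. The server rejects if any level rejects.

**Number of users.** In units of $k/(\tau L\varepsilon^2)$, the total is of order
$$\sum_{j\le J}\big(\sqrt{d_ja_j}+a_j\big)\lesssim\sqrt{(L+\Lambda)\Lambda}+\sqrt{\Delta h}\sum_{j\ge0}2^{-j/2}+\Lambda,$$
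because $a_J\le8\Lambda$. This is the claimed bound.

**Type I error.** It is at most $\sum_je^{-a_j}\le\sum_j\alpha^{2^{j+2}}\le\alpha$.

**Type II error.** Fix $p$ at distance at least $\varepsilon$ from $q$. Let $f_j$ be the fraction of seeds that are bad for $p-q$ at level $j$. Put $\sigma=\beta+1/M=k/(\Delta M)$. By (2),
$$f_j\le4^j\sigma/8+\beta^2\le4^{j-1}\sigma .$$
If $\beta M\ge1$, this gives $f_0\le\beta/2$. If $\beta M<1$, then $\Delta>k/2$, so $d_0=k$ and $f_0=0$.

For each seed, consider the largest level $j$ at which it is not bad, if one exists. Given that seed, the server accepts with probability at most $e^{-a_j}$. If $j<J$, the seed is bad at level $j+1$. Since $\sigma\le\beta e^h$, the overall acceptance probability is at most
$$f_0+\sum_{j<J}f_{j+1}e^{-a_j}+e^{-a_J}\le\frac\beta2+\beta\sum_{j\ge0}4^j\,12^{-3\cdot2^j}+\beta^4\le\beta.\qquad∎$$

## 5. The lower bound in Theorem 1

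We use Paninski's paired perturbations [18] and the information matrices of [2]. The proof in [1] sums these matrices over all seeds. We sum over a subset chosen according to $\beta$. We also need a bounded subgaussian prior in a prescribed subspace, and an inequality that controls each error separately.

### 5.1 Two lemmas

The first uses the discrepancy walk of Lovett and Meka [15].

**Lemma 8.** Let $E\subseteq\mathbb R^m$ be a subspace of codimension at most $m/4$. There is a random $Z\in E\cap[-1,1]^m$ such that $\|Z\|_1\ge m/2$ almost surely and $\mathbb Ee^{\langle a,Z\rangle}\le e^{8\|a\|_2^2}$ for all $a$.

*Proof.* Start at $X_0=0$, and freeze each coordinate when it reaches $\pm1$. Between freezing times, let the increments of $X$ be standard Brownian motion in the subspace of $E$ on which the frozen coordinates vanish. Stop at the first time $T$ at which at least $m/2$ coordinates are frozen.

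Before $T$, this subspace has dimension at least $m/4$. Hence
$$\tfrac m4\,\mathbb E(T\wedge t)\le\mathbb E\|X_{T\wedge t}\|_2^2\le m .$$
It follows that $\mathbb ET\le4$ and $\Pr(T\le8)\ge1/2$.

The martingale $\langle a,X_{T\wedge t}\rangle$ has quadratic variation at most $t\|a\|_2^2$. So $\mathbb E\cosh\langle a,X_{T\wedge8}\rangle\le e^{4\|a\|_2^2}$. Let $Z$ be $X_T$ conditioned on $T\le8$, multiplied by an independent uniform sign. Since $\cosh-1\ge0$,
$$\mathbb Ee^{\langle a,Z\rangle}\le1+2(e^{4\|a\|_2^2}-1)\le e^{8\|a\|_2^2}.\qquad∎$$

The second is a reverse hypercontractive inequality of the type in [16]. Such inequalities were applied to converse bounds in [17].

**Lemma 9.** On a finite product of probability spaces, let $\mathbb E_i$ average over coordinate $i$. Put $T_if=\frac12f+\frac12\mathbb E_if$ and $T=T_1\cdots T_n$. If $0\le f\le1$ and $\mathbb Ef>0$, then
$$\mathbb E\big[(Tf)^{-1}\big]\le(\mathbb E\sqrt f)^{-2}.$$

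*Proof.* By taking limits, we may assume that $f$ is bounded away from $0$.

For $n=1$, rescale so that $\mathbb Ef=1$, and put $y=\sqrt f$. Then
$$\frac1{Tf}=\frac2{1+y^2}=1-\frac{y^2-1}2+\frac{(y^2-1)^2}{2(1+y^2)}\le1-\frac{y^2-1}2+(y-1)^2 .$$
The right side has expectation $3-2\mathbb Ey\le(\mathbb Ey)^{-2}$.

For the induction step, let $T'=T_2\cdots T_n$, and write $[g]_r=(\mathbb E_2\cdots\mathbb E_n\,g^r)^{1/r}$. Apply in turn the one-coordinate case, the reverse Minkowski inequality, and the induction hypothesis:
$$\big(\mathbb E(Tf)^{-1}\big)^{-1/2}\ge\big[\mathbb E_1\sqrt{T'f}\big]_{-2}\ge\mathbb E_1\big[\sqrt{T'f}\big]_{-2}\ge\mathbb E\sqrt f.\qquad∎$$

### 5.2 Information matrices

Let $q$ be uniform, $m=\lfloor k/2\rfloor\ge k/3$ and $\gamma=12\varepsilon\le1$. For $z\in[-1,1]^m$, set
$$p_z(2i-1)=\frac{1+\gamma z_i}k,\qquad p_z(2i)=\frac{1-\gamma z_i}k,$$
and $p_z(k)=1/k$ if $k$ is odd. Then $d_{\rm TV}(p_z,q)=\gamma\|z\|_1/k$. If $\|z\|_1\ge m/2$, both $p_z$ and $p_{z/2}$ are at distance at least $\varepsilon$ from $q$.

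For an allowed channel $W$, define
$$s_y=\sum_xW(y\mid x),\qquad v_y(i)=W(y\mid2i-1)-W(y\mid2i),\qquad H(W)=\sum_{y:\,s_y>0}\frac{v_yv_y^\top}{s_y}.$$
Expanding gives
$$\sum_y\frac{(Wp_z)(y)\,(Wp_{z'})(y)}{(Wq)(y)}=1+\frac{\gamma^2}k\,z^\top H(W)z'.\tag{3}$$
We also have
$$\operatorname{tr}H(W)\le\tau L,\qquad\|H(W)\|_{\rm op}\le2\tau.\tag{4}$$

To see this, note that $\|v_y\|_2^2\le s_y\max_xW(y\mid x)$ and $\sum_y\max_xW(y\mid x)\le\min\{k,2^\ell,e^\rho\}$. So the trace is at most $L$. By Cauchy–Schwarz,
$$\langle z,v_y\rangle^2\le s_y\sum_iz_i^2\big(W(y\mid2i-1)+W(y\mid2i)\big),$$
so the operator norm is at most $2$. If $\rho\le1$, then $|v_y(i)|\le(e^\rho-1)s_y/k$, and the trace is at most $(e^\rho-1)^2/2\le2\rho^2$. Since $L\ge2$, this proves (4).

Fix a valid protocol, and put
$$A_u=\frac{\gamma^2}k\sum_{i=1}^nH(W_{u,i}),\qquad N=\frac{n\gamma^2\tau L}k .$$
Then $A_u\succeq0$, $\operatorname{tr}A_u\le N$ and $\|A_u\|_{\rm op}\le2N/L$. We must show that $N\gtrsim\Lambda+\sqrt{L\Lambda}+\sqrt{\Delta h}$.

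### 5.3 The linear term

Averaging over signs gives $z\in\{\pm\frac12\}^m$ with $\mathbb E_U\,z^\top A_Uz\le N/4$. Since $Wp_z\ge Wq/2$, we have $\chi^2(Wq\|Wp_z)\le2\chi^2(Wp_z\|Wq)$.

Use (3), the bound $\mathrm{KL}\le\chi^2$, and the chain rule. They show that the laws of the seed and messages under $q$ and $p_z$ have KL divergence at most $N$ in each direction. Data processing gives
$$N\ge(1-\beta)\ln(1/\alpha)-\ln2\ge\tfrac12\ln(1/\alpha),$$
and likewise with $\alpha$ and $\beta$ exchanged. Hence
$$N\ge\Lambda/4.\tag{5}$$

### 5.4 A prior for a chosen set of seeds

Let $S\subseteq[M]$ be nonempty, and put $D=\max\{L,k/|S|\}$. Let $E$ be spanned by the eigenvectors of $\sum_{u\in S}A_u$ with eigenvalue at most $4|S|N/m$. By the trace bound, $E$ has codimension at most $m/4$. Draw $Z$ from Lemma 8.

Let $\Pi$ be the orthogonal projection onto $E$. For every $u\in S$, the matrix $B_u=\Pi A_u\Pi$ satisfies
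$$\|B_u\|_{\rm op}\le12N/D,\qquad\|B_u\|_F^2\le\|B_u\|_{\rm op}\operatorname{tr}B_u\le12N^2/D .$$

Given the seed $u$, let $Q_u$ be the law of the messages under $q$. Let $P_u$ be their law under $p_Z$, averaged over $Z$. Put $\Gamma_u=\mathbb E_{Q_u}(dP_u/dQ_u)^2$.

Let $Z'$ be an independent copy of $Z$, and let $G$ be an independent standard Gaussian vector. The factors in (3) are nonnegative, so $1+x\le e^x$ and two applications of Lemma 8 give
$$\Gamma_u\le\mathbb Ee^{Z^\top B_uZ'}\le\mathbb Ee^{8\|B_uZ\|_2^2}=\mathbb Ee^{4\langle B_uG,Z\rangle}\le\mathbb Ee^{128\|B_uG\|_2^2}.$$
If $N\le D/300$, then $\|B_u\|_{\rm op}\le1/25$. The last expectation is then
$$\det(I-256B_u^2)^{-1/2}\le e^{256\|B_u\|_F^2}\le e^{3072N^2/D}.$$
If $N>D/300$, then (5) gives $N^2\ge D\Lambda/1200$. In either case,
$$N^2\gtrsim D\min\{\Lambda,\ln\Gamma_u\}\qquad\text{for every }u\in S.\tag{6}$$

Let $f_u$ be the server's acceptance probability as a function of the messages, given seed $u$. Put $\alpha_u=1-\mathbb E_{Q_u}f_u$. Let $\beta_u$ and $\beta'_u$ be the acceptance probabilities given $u$ under $p_Z$ and $p_{Z/2}$, respectively, averaged over $Z$. Validity of the protocol gives
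$$\sum_u\alpha_u\le\alpha M,\qquad\sum_u\beta_u\le\beta M,\qquad\sum_u\beta'_u\le\beta M .$$
We claim that
$$(1-\beta_u)^2\le\Gamma_u\,\alpha_u,\qquad(1-\alpha_u)^2\le\Gamma_u\,\beta'_u.\tag{7}$$

The first inequality is Cauchy–Schwarz applied to $\mathbb E_{P_u}(1-f_u)$.

For the second, assume $\alpha_u<1$, and let $g=Tf_u$, with $T$ defined using the product measure $Q_u$. Since $p_{z/2}=(p_z+q)/2$, we have $\mathbb E_{P_u}g=\beta'_u$. Jensen's inequality, Cauchy–Schwarz and Lemma 9 give
$$(\beta'_u)^{-1}\le\big(\mathbb E_{P_u}g^{-1/2}\big)^2\le\Gamma_u\,\mathbb E_{Q_u}g^{-1}\le\Gamma_u(1-\alpha_u)^{-2}.$$

### 5.5 Choosing the seeds

Let $\mathcal G=\{u:\alpha_u\le2\alpha\}$. This set does not depend on the prior, and $|\mathcal G|\ge M/2$. We apply (6) and (7) with three choices of $S\subseteq\mathcal G$.

1. Take $|S|=\lceil2\beta M\rceil$, so that $D\ge\frac12\max\{L,\Delta\}$. Some $u\in S$ has $\beta_u\le1/2$, and hence $\Gamma_u\ge1/(8\alpha)$. Since $\alpha\le1/12$,
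$$N^2\gtrsim(L+\Delta)\ln(1/\alpha).$$
2. Take $S=\mathcal G$. Some $u\in S$ has $\beta'_u\le2\beta$, and hence $\Gamma_u\ge1/(3\beta)$. Thus
$$N^2\gtrsim L\ln(1/\beta).$$
3. Suppose $\beta M<\alpha$, and take $S=\{u\}$. Then $D=k$ and $\beta'_u\le\beta M$, so $\Gamma_u\ge2/(3\beta M)$. Here $h\le\ln(2/(\beta M))\le2\ln\Gamma_u$, so
$$N^2\gtrsim kh\ge\Delta h .$$

If $\beta M\ge\alpha$, then $h\le\ln(2/\alpha)$, and the first choice already gives $N^2\gtrsim\Delta h$. Together with (5), these bounds prove Theorem 1. ∎

**Unlimited public coins.** Taking $E=\mathbb R^m$, $D=L$ and $S=\mathcal G$ proves $N\gtrsim\Lambda+\sqrt{L\Lambda}$ for an arbitrary shared random variable. So Theorem 1 also holds for $M=\infty$, with the last term omitted.

**Corollary 10 (two-sample testing).** Suppose $q$ is also unknown, and $n$ further users hold samples from it. If $\tau L\varepsilon^2\le\sqrt k$, the sample complexity is still given by Theorem 1.

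*Proof.* A server that knows $q$ can simulate the additional users, which gives the lower bound.

For the upper bound, both populations run the protocol of Section 4. Replace F1 by the closeness tester of [8], which uses
$$O\big(D^{2/3}a^{1/3}/\varepsilon_1^{4/3}+(\sqrt{Da}+a)/\varepsilon_1^2\big)$$
samples on $D$ symbols, at distance $\varepsilon_1$ and error $e^{-a}$. Every call has $D=O(k)$ and $\varepsilon_1^2=O(\tau L\varepsilon^2/k)$. Hence $D\varepsilon_1^4=O(1)$, and the second term dominates. ∎

## 6. The rest of Theorem 2

### 6.1 Deterministic maps: part (b)

Put $R=k/d$. It suffices to find $k$ maps for which every $x$ has $O(R)$ bad seeds. Repeating that list periodically to length $M$ gives $O(\lceil M/k\rceil R)=O((k+M)/d)$ bad seeds.

By adjusting constants, we may assume that $d$ is even and larger than any fixed constant. It suffices to treat one constant value of $\eta$. Let $a_0=2^{24}$. Call $y$ *spread* if its coordinates with $|y_i|\le2a_0/d$ have mass at least $1/8$.

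**Step 1: one spread vector.** Identify $[d]$ with $[b]\times\{\pm\}$, where $b=d/2$. A uniformly random map assigns each coordinate a bucket and an independent sign. Then $\|Ky\|_1\ge\sum_j|Y_j|$, where $Y_j$ is the signed sum in bucket $j$.

Put $t=1/\sqrt{kd}$ and $\mu=1/(32a_0)$. For spread $y$, Lemma 3 gives $w:=w_t(y)\ge2\mu b$. Call a bucket *rich* if its weight is at least $\mu$. The rich buckets carry weight at least $w/2$.

For a small constant $\omega$, a fixed set of at most $\omega b$ buckets has expected weight at most $\omega w$. By Chernoff's inequality and a union bound, the probability that at most $\omega b$ buckets are rich is at most $2^b(2e\omega)^{\mu b}\le e^{-b}$.

Given the buckets, each rich one independently satisfies $|Y_j|\ge t\sqrt{\mu/2}$ with probability at least $1/12$, by Paley–Zygmund. Another Chernoff bound gives constants $c_1>0$ and $\eta\le1/17$ such that
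$$\Pr\big(\|Ky\|_1<2\eta\sqrt{d/k}\big)\le e^{-3c_1d}\qquad\text{for every spread }y.\tag{8}$$

**Step 2: limiting collisions.** Choose all values $\psi_u(i)\in[d]$, for $u,i\in[k]$, independently and uniformly. Let $\nu=\lceil R\max\{10,1/c_1\}\rceil$.

For each pair $i\ne i'$ and each set of $\nu$ seeds, forbid the event that the pair collides under all those seeds. Each such event involves $2\nu$ variables. The events involving any given variable have total probability at most
$$k\binom k{\nu-1}d^{-\nu}\le\nu(eR/\nu)^\nu\le\nu e^{-\nu}\le\frac1{8\nu}.$$
Thus F4 applies with $x_A=2\Pr(A)$. Condition on avoiding all forbidden events. The probability of an event involving $v$ variables grows by a factor of at most $e^{v/\nu}$.

**Step 3: all spread grid vectors.** Let $j=\lceil C_1R\rceil$ for a large constant $C_1$. By (8) and Step 2, the conditional probability that some spread $y\in\mathcal N_\eta$ has at least $j$ weak seeds is at most
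$$\eta^{-2k}\binom kj e^{-3c_1dj}e^{jk/\nu}\le\eta^{-2k}\big(ed\,e^{-2c_1d}\big)^j\le\eta^{-2k}e^{-c_1dj}\le\tfrac14 .$$

**Step 4: expansion.** Put $r=64\nu$. We claim that, with conditional probability at least $3/4$,
$$\sum_{u\in S}|\psi_u(I)|\ge\tfrac34r|I|\qquad\text{whenever }|S|=r\text{ and }|I|\le d/a_0.\tag{9}$$
Write $m=|I|$. If $m\le32$, Step 2 allows at most $\binom m2\nu\le rm/4$ collisions, so (9) holds.

Suppose $32<m\le d/a_0$. Before conditioning, expose the $rm$ values one at a time. Each repeats an earlier value of the same map with probability at most $m/d$. So a given pair $(S,I)$ violates (9) with probability at most $2^{rm}(m/d)^{rm/4}$. Conditioning multiplies this by at most $2^{rm}$.

The function $m\ln(d/m)$ increases on this range, so $(d/m)^{m/16}\ge(d/32)^2\ge d$. Hence
$$\binom kr\le d^r\le(d/m)^{rm/16},\qquad\binom km\le(eRd/m)^m\le(d/m)^{2Rm}\le(d/m)^{rm/16}.$$
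The total failure probability is therefore at most
$$\sum_m\big(4(m/d)^{1/8}\big)^{rm}\le\sum_m2^{-rm}\le\tfrac14 .$$

**Conclusion.** Fix maps for which Steps 3 and 4 both succeed, and let $\|x\|_1=1$.

Suppose the coordinates with $|x_i|>a_0/d$ have mass at least $3/4$. For any set $S$ of $r$ seeds, apply F2 to the graph joining $i$ to $(u,\psi_u(i))$ for $u\in S$. By (9), the average of $\|K_ux\|_1$ over $S$ is at least $\frac38-\frac14>\eta$. Thus fewer than $r$ seeds are bad.

Otherwise the vector $y$ supplied by Lemma 6 is spread, and fewer than $2j$ seeds are bad. Both $r$ and $j$ are $O(R)$. ∎

### 6.2 The converse: part (c)

Assume $d\le k/2$.

**The seed term.** Any $\min\{M,\lceil k/d\rceil-1\}$ of the channels have a common nonzero kernel vector. Channels preserve coordinate sums, so this vector is a multiple of a difference of distributions. All those seeds are bad for it, and $\lceil k/d\rceil-1\ge k/(2d)$.

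**The deterministic floor.** Under any map $[k]\to[d]$, a uniformly random pair $i\ne i'$ collides with probability at least $(k/d-1)/(k-1)\ge1/(2d)$. Averaging over seeds gives a vector $e_i-e_{i'}$ with at least this bad fraction.

**The floor for channels.** Fix a channel $K$, and let $x$ be standard Gaussian on the sum-zero hyperplane. Decompose it orthogonally as $x=x'+x''$ with $x'\in\ker K$. The two parts are independent, and $x''$ lies in a space of dimension at most $d$.

Express $x''$ in a basis of right singular vectors of $K$ restricted to that space. With probability at least $(\eta/20)^d$, all its coordinates have absolute value below $\eta/10$. Since $\|K\|_F^2\le k$, this implies $\|Kx\|_1<\eta\sqrt{dk}/10$.

Let $\Pi$ be the orthogonal projection onto $\ker K$, and put $\sigma=\sum_i\sqrt{\Pi_{ii}}\ge\operatorname{tr}\Pi\ge k/2$. Then $\mathbb E\|x'\|_1=\sqrt{2/\pi}\,\sigma$ and $\mathbb E\|x'\|_1^2\le\sigma^2$. By Paley–Zygmund, $\|x'\|_1\ge k/10$ with probability at least $1/(2\pi)$.

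The vector $x'$ is symmetric, and one of $\|x''\pm x'\|_1$ is at least $\|x'\|_1$. So for every value of $x''$, we have $\|x\|_1\ge k/10$ with conditional probability at least $1/(4\pi)$.

Every channel is therefore bad for $x$ with probability at least $(\eta/20)^d/(4\pi)$. This is at least $\eta^{2d}$ when $\eta\le1/80$. Averaging over seeds completes the proof. ∎
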